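\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{dfn}[equation]{\bf Definition}
\newtheorem{rmrk}[equation]{\bf Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Short Proof of the Orthogonality Relation for $\GL(4,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldfeld, Stade and Woodbury proved an orthogonality relation, with a power saving, for the Fourier coefficients of Maass cusp forms on $\GL(4)$. We give a short proof, with the same test function and an error term that is at least as good. We integrate a Fourier coefficient of the automorphic kernel against a high power of the determinant. Stade's formula evaluates the spectral side, and the high power makes a trivial count of matrices sufficient on the geometric side. No Kloosterman sum and no estimate for a Whittaker function is needed.
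\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction and Main Theorem}

The average of $\chi(\ell)\overline{\chi(m)}$ over the Dirichlet characters modulo $q$ detects the congruence $\ell\equiv m \pmod q$ among integers prime to $q$. For $n\ge2$ one expects the Hecke eigenvalues of cusp forms on $\GL(n)$ to detect the equation $\ell=m$ in a similar way. The average now runs over a growing part of the spectrum, each form $\phi$ carries the weight $L(1,\Ad\,\phi)^{-1}$, and the relation holds only asymptotically.

For $\GL(2)$ this is due to Bruggeman \cite{Br}, and for $\GL(3)$ to Blomer \cite{Bl1} and Goldfeld--Kontorovich \cite{GK2}. Zhou \cite{Zh} stated the general conjecture. Matz--Templier \cite{MT} and Finis--Matz \cite{FM} treat all $n$ without the weights, and Jana \cite{Ja} proves a weighted variant in which the forms are ordered by analytic conductor.

The case $n=4$, with a strong power saving, is the main theorem of Goldfeld, Stade and Woodbury \cite{GSW1}. Most of their proof is devoted to bounding an inverse Whittaker transform, by means of recurrences for Mellin transforms of Whittaker functions and a study of the residues met in shifting contours. Their sequel \cite{GSW2} organizes this method inductively, reaching $n=5$ and, under two conjectures, all $n$. The purpose of this paper is to prove the theorem of \cite{GSW1} without that analysis.

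\subsection{\bf Main Theorem}
For $\alpha\in\C^4$ with $\alpha_1+\cdots+\alpha_4=0$ put
\[
h_{T,R}(\alpha)=e^{\frac{\alpha_1^2+\cdots+\alpha_4^2}{T^2}}
\prod_{1\le j\ne k\le4}\frac{\Gamma\big(\frac{2+R+\alpha_j-\alpha_k}{4}\big)^2}{\Gamma\big(\frac{1+\alpha_j-\alpha_k}{2}\big)}\;
\prod_{k=2}^4\big(1-4(\alpha_1+\alpha_k)^2\big)^{\frac R3}.
\]
This is the test function of \cite{GSW1}, where the last product is written as
$\prod_{\sigma\in S_4}(1+\alpha_{\sigma(1)}-\alpha_{\sigma(2)}-\alpha_{\sigma(3)}+\alpha_{\sigma(4)})^{R/12}$.

\begin{thm}[\bf Main Theorem]\label{main}
Fix a sufficiently large integer $R$. Let $\{\phi_j\}$ be an orthogonal basis of even Hecke--Maass cusp forms for $\SL(4,\Z)$, with Langlands parameters $\alpha^{(j)}$ and Fourier coefficients normalized by $A_j(1,1,1)=1$. Put $\mathcal L_j=L(1,\Ad\,\phi_j)$. Assume that the $\phi_j$ are tempered at $\infty$, or else that $3\mid R$. Then there are $\mathfrak c_1,\mathfrak c_3>0$, depending only on $R$, such that for all non-zero integers $\ell,m$ and all $T\ge3$,
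\begin{multline*}
\sum_{j}A_j(\ell,1,1)\overline{A_j(m,1,1)}\,\frac{h_{T,R}(\alpha^{(j)})}{\mathcal L_j}
=\delta_{|\ell|,|m|}\Big(\mathfrak c_1T^{9+8R}+\mathfrak c_3T^{7+8R}\Big)\\
+\mathcal O_{\eps,R}\Big(|\ell m|^{\frac25+\eps}\,T^{6+8R+\eps}+|\ell m|^{\frac{15}2}\,T^{4+8R}\Big).
\end{multline*}
The second error term may be omitted when $|\ell|,|m|\le T^{3/4}$.
\end{thm}

\begin{rmrk}
This is the asymptotic formula of \cite{GSW1}, with two corrections to the way it is stated there. First, that statement has a term $\mathfrak c_2T^{8+8R}$ and describes $\mathfrak c_2$ as positive. The formula holds with $\mathfrak c_2=0$ (Proposition \ref{mainterm}), and the case $\ell=m=1$ shows that no other value is possible. Second, the coefficients of an even form do not depend on the sign of $\ell$, so $\delta_{\ell,m}$ has to be read as $\delta_{|\ell|,|m|}$. The further error term $|\ell m|^{7/32+\eps}T^{5+8R+\eps}$ in \cite{GSW1} is smaller than our first one.
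\end{rmrk}

\begin{rmrk}
The theorem of \cite{GSW1} assumes that the $\phi_j$ are tempered, and its proof assumes the same of the cusp forms on $\GL(3)$. We never need the second assumption, and we do not need the first when $3\mid R$. As in \cite{GSW1}, we do not specify how large $R$ must be. Our threshold is absolute and effective.
\end{rmrk}

The proof rests on three observations.
\smallskip

$\bullet$ {\it Take a Fourier coefficient of the automorphic kernel in both variables, at a point $y$ of the torus, and integrate it against the $s$-th power of a determinant. By Stade's formula, for odd $s$ this only multiplies the spectral test function by an explicit polynomial $Q_s$. We are free to divide by $Q_s$ beforehand.}
\smallskip

$\bullet$ {\it The diagonal term comes from the region where every $y_k$ has size $T$. The other terms vanish unless some $y_k$ is much smaller than $T$, and they decay rapidly once any $y_k$ exceeds $T$. On them the determinant therefore saves a power of $T$ that grows with $s$.}
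\smallskip

$\bullet$ {\it Estimating those terms trivially loses a power of $T$ that does not depend on $s$. So it is enough to take $s$ large.}
\smallskip

Most of the ingredients are familiar. The derivation of a Kuznetsov formula from the automorphic kernel goes back to Zagier. It was carried out for $\GL(n)$ by Xiaoqing Li \cite[\S11.6]{Go}, and Buttcane \cite{Bu} likewise integrates out the torus with Stade's formula. Blomer \cite{Bl2} and Jana \cite{Ja} remove off-diagonal terms by support conditions. The decay for $y_k>T$ is in the spirit of Brumley--Templier \cite[\S5]{BT}, and Blomer--Harcos--Maga \cite{BHM} use Stade's formula in bounding Whittaker functions. Localizing the spectrum with Paley--Wiener functions follows \cite{DKV}. Our treatment of the continuous spectrum is that of \cite{GSW1,GSW2}, with the four parabolics handled together. The step that we have not found elsewhere is the use of a large exponent $s$ to dispose of the Kloosterman terms. It works for every $n$.

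\subsection{\bf Roadmap for the proof of the Main Theorem}
Section \ref{sec:prelim} states the standard facts that we use. Sections \ref{sec:trace} and \ref{sec:geom} establish a trace formula
\[
\mathcal C+\mathcal E=\mathcal M+\mathcal K,
\]
whose terms are the cuspidal, Eisenstein, diagonal and off-diagonal contributions. It depends on a test function $f$ and on a large odd integer $s$, which we fix once and for all. Let $R\ge s+3$ and $\kappa=8R+6-6s$, and take the function $f$ constructed in Lemma \ref{smooth}.

We may assume $\ell,m>0$. Let $S$ be the sum in Theorem \ref{main}. If $\ell,m\le T^{3/4}$, then
\begin{align*}
T^\kappa\mathcal C&=S+\mathcal O\big((\ell m)^{\frac12}T^{5+8R}\big)&&\text{(Proposition \ref{cusp})},\\
T^\kappa\mathcal M&=\delta_{\ell,m}\big(\mathfrak c_1T^{9+8R}+\mathfrak c_3T^{7+8R}\big)+\mathcal O\big(T^{5+8R}\big)&&\text{(Proposition \ref{mainterm})},\\
T^\kappa\mathcal K&\ll T^{6+8R}&&\text{(Proposition \ref{kloos})},\\
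T^\kappa\mathcal E&\ll(\ell m)^{\frac25+\eps}T^{6+8R+\eps}&&\text{(Proposition \ref{eis})}.
\end{align*}
Since $(\ell m)^{1/2}\le T$, this gives the theorem without its second error term. If instead $\max(\ell,m)>T^{3/4}$, then $T^5\le(\ell m)^{20/3}$. By Proposition \ref{cusp}, both $S$ and the main term are then
\[
\ll(\ell m)^{\frac12}T^{9+8R}\le(\ell m)^{\frac{15}2}T^{4+8R}.\qquad\qed
\]

\section{\bf Whittaker functions, Maass cusp forms, and Eisenstein series}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:geom} the rank $n\ge2$ is arbitrary, and $N=n(n-1)/2$. We shall use the results for $n=2,3,4$. The letter $c$ denotes a positive constant depending at most on $n$ and $s$, not always the same one.

\subsection{\bf Iwasawa decomposition}
Let $G=\{g\in\GL(n,\R):\det g=\pm1\}$, $\Gamma=\GL(n,\Z)$ and $K=\mathrm O(n)$. The even Maass forms for $\SL(n,\Z)$ are those that descend to $\Gamma\backslash G/K$. Let $U$ be the group of upper triangular unipotent real matrices, and give $[U]=U(\Z)\backslash U$ volume one.

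As in \cite{Go}, a vector $y\in\R_+^{n-1}$ also denotes the matrix $\diag(y_1\cdots y_{n-1},\ldots,y_1y_2,y_1,1)$, which we rescale to have determinant one. Put
\[
\delta(y)=\prod_{k=1}^{n-1}y_k^{k(n-k)},\qquad D(y)=\prod_{k=1}^{n-1}y_k^{n-k},\qquad d^*y=\delta(y)^{-1}\prod_{k=1}^{n-1}\frac{dy_k}{y_k}.
\]
Thus $D(y)$ is the determinant before rescaling, and $du\,d^*y$ is the invariant measure on $G/K$. For positive integers $\ell,m$ we write $L=(\ell,1,\ldots,1)$ and $M=(m,1,\ldots,1)$, and
\[
\psi(u)=e^{2\pi i(u_{1,2}+\cdots+u_{n-1,n})},\qquad\psi_L(u)=\psi(LuL^{-1}).
\]

\subsection{\bf Langlands parameters}
We write Langlands parameters as $\alpha=i\tau$. Let $\fa=\{\tau\in\R^n:\sum\tau_j=0\}$, and let $\mathcal T$ be the tube in $\fa\otimes\C$ defined by $|\im\tau_j|\le\frac12$. Let $\mathcal U$ be the set of $\tau$ in the interior of $\mathcal T$ for which $\bar\tau$ is a permutation of $\tau$. For $s\ge0$ put
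\[
\cG_s(\tau)=\prod_{j\ne k}\Gamma\Big(\frac{s+i\tau_j-i\tau_k}2\Big),\qquad
Q_s=\frac{\cG_s}{\cG_1},\qquad d\mu(\tau)=\frac{\cG_1(\tau)}{\cG_0(\tau)}\,d\tau .
\]
The measure $\mu$ on $\fa$ is the spherical Plancherel measure, and its density is $\mathcal O((1+|\tau|)^N)$. For odd $s$,
\begin{equation}\label{Qs}
Q_s(\tau)=\prod_{j<k}\ \prod_{\substack{1\le r<s\\ r\text{ odd}}}\frac{r^2+(\tau_j-\tau_k)^2}{4},
\end{equation}
a polynomial of degree $N(s-1)$.

\subsection{\bf Whittaker transform and Stade's formula}
Let $W_\tau$ be the completed Jacquet--Whittaker function on $G/K$ with Langlands parameter $i\tau$, so that $W_\tau(ug)=\psi(u)W_\tau(g)$. We use two identities. The first is Stade's formula \cite[Theorem 1.1]{St}: for $\tau\in\mathcal U$ and $s\ge1$,
\begin{equation}\label{stade}
\int_{\R_+^{n-1}}|W_\tau(y)|^2D(y)^s\,d^*y=c\,\cG_s(\tau).
\end{equation}
In particular $Q_s>0$ on $\mathcal U$. The second is Whittaker inversion (\cite[Chapter 15]{Wa}, in the form given in \cite{GK1}): for $F\in C_c^\infty(\R_+^{n-1})$,
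\begin{equation}\label{inversion}
F(y)=c\int_\fa F^\#(\tau)\overline{W_\tau(y)}\,\frac{d\tau}{\cG_0(\tau)},\qquad\text{where}\quad F^\#(\tau)=\int_{\R_+^{n-1}} F(y)W_\tau(y)\,d^*y.
\end{equation}

\subsection{\bf Spherical transform}
Let $f$ be a symmetric function on $\fa$ whose Fourier transform is smooth and supported in the unit ball. It extends to an entire function. Let $\Xi_\tau$ be the spherical function with Langlands parameter $i\tau$. By the spherical Paley--Wiener and inversion theorems \cite[Chapter IV, \S7]{He}, the function
\begin{equation}\label{eta}
\eta(g)=c\int_\fa f(\tau)\,\Xi_{-\tau}(g)\,d\mu(\tau)
\end{equation}
is smooth, bi-$K$-invariant, and supported in a compact set $\Omega\subset G$ that does not depend on $f$. Every eigenfunction $\phi$ of the invariant differential operators on $G/K$ with Langlands parameter $i\tau$ satisfies
\begin{equation}\label{selberg}
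\int_{G/K}\eta(x^{-1}g)\phi(g)\,dg=f(\tau)\phi(x).
\end{equation}

\subsection{\bf The generic spectrum}
Let $\mathcal X$ be the space of data $\pi$ consisting of a partition $n=n_1+\cdots+n_r$, even Hecke--Maass cusp forms $\phi_k$ of rank $n_k$, and $t\in\R^r$ with $\sum n_kt_k=0$. In rank one we take $\phi_k=1$, with parameter $0$ and $L(1,\Ad\,\phi_k)=1$. The datum $\pi$ is a cusp form if $r=1$, and it defines a unitary Eisenstein series if $r>1$. Its parameter and Hecke eigenvalues are
\[
\tau_\pi=(\tau_{\phi_1}+t_1,\ldots,\tau_{\phi_r}+t_r)\in\mathcal U,\qquad
\lambda_\pi(m)=\sum_{m_1\cdots m_r=m}\ \prod_k\lambda_{\phi_k}(m_k)m_k^{it_k}.
\]
For a cusp form, $\lambda_\phi(m)=A_\phi(m,1,\ldots,1)$. The bound of Luo--Rudnick--Sarnak \cite{LRS} in rank $n$ is $\lambda_\phi(m)\ll m^{\frac12-\frac1{n^2+1}+\eps}$. It gives
\begin{equation}\label{LRS}
\lambda_\pi(m)\ll m^{\frac12}\ \text{ for all $\pi$},\qquad
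\lambda_\pi(m)\ll m^{\frac25+\eps}\ \text{ if $n=4$ and $r>1$}.
\end{equation}

The form $\phi_\pi$ attached to $\pi$ has Fourier coefficients
\[
\int_{[U]}\phi_\pi(uy)\overline{\psi_L(u)}\,du=A_\pi\,\lambda_\pi(\ell)\,\delta(L)^{-\frac12}\,W_{\tau_\pi}(Ly).
\]
Normalize the cusp forms, including those that induce Eisenstein series, to have norm one. Then, up to a positive constant depending on the partition, $|A_\pi|^{-2}=\cG_1(\tau_\pi)\mathcal L(\pi)$, where
\[
\mathcal L(\pi)=\prod_kL(1,\Ad\,\phi_k)\prod_{j<k}\big|L(1+it_j-it_k,\phi_j\times\widetilde\phi_k)\big|^2 .
\]
For $r=1$ this is the Rankin--Selberg method \cite[\S12.1]{Go} combined with \eqref{stade}. For $r>1$ it is the Langlands--Shahidi formula \cite{Sh}; see \cite[Theorem 4.8]{GSW3} for the classical statement.

Now apply Langlands' spectral decomposition to the kernel $\sum_{\gamma\in\Gamma}\eta(x^{-1}\gamma x')$. The expansion converges absolutely and locally uniformly \cite[\S4]{Ar}. Residual forms, and Eisenstein series induced from them, have no non-degenerate Fourier coefficients \cite{MW}. Hence
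\begin{multline}\label{pretrace}
\delta(LM)^{\frac12}\int_{[U]}\int_{[U]}\sum_{\gamma\in\Gamma}\eta\big((uy)^{-1}\gamma u'y'\big)\overline{\psi_L(u)}\psi_M(u')\,du\,du'\\
=c\int_{\mathcal X}f(\tau_\pi)\lambda_\pi(\ell)\overline{\lambda_\pi(m)}\;\frac{W_{\tau_\pi}(Ly)\overline{W_{\tau_\pi}(My')}}{\cG_1(\tau_\pi)}\,d\omega(\pi).
\end{multline}
Here the measure $\omega$ gives a cusp form $\phi$ the mass $L(1,\Ad\,\phi)^{-1}$. On each family of Eisenstein series it is $dt/\mathcal L(\pi)$ times a positive constant depending only on the partition.

\section{\bf Kuznetsov trace formula}\label{sec:trace}

\subsection{\bf Choice of test function}
\begin{dfn}
A function $f$, depending on $T\ge1$, is \emph{admissible} if it is symmetric, its Fourier transform is smooth and supported in the unit ball of $\fa$, and
\[
f(\tau)\ll_B(1+|\tau|/T)^{-B}\qquad(\tau\in\mathcal T)
\]
for every $B>0$, uniformly in $T$. Later implied constants may depend on the constants in this bound.
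\end{dfn}

Let $f$ be admissible, and define $\eta$ by \eqref{eta}. The spherical function is an average over $K$ of a power function, so its derivatives of order $b$ are $\mathcal O_b((1+|\tau|)^b)$ on $\Omega$. For each fixed $E$ in the Lie algebra of $G$, acting on the right, we therefore have
\begin{equation}\label{etabound}
\sup|E^b\eta|\ll_bT^{N+n-1+b}\qquad(b=0,1,2,\ldots).
\end{equation}

All our admissible functions will be built from a single function $\theta$. Choose $\widehat\theta\ge0$ on $\fa$ that is smooth, even, symmetric, supported in $|x|\le\frac12$, and equal to a positive constant near $0$. Put $\theta(\tau)=\int_\fa\widehat\theta(x)e^{ix\cdot\tau}dx$, normalized so that $\int_\fa\theta=1$. Then $\theta$ decays rapidly on $\mathcal T$, its moments of positive degree vanish, and $\theta(0)>0$. It is real on $\mathcal U$, since there $\overline{\theta(\tau)}=\theta(\bar\tau)=\theta(\tau)$.

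\subsection{\bf Setting up the trace formula}
Evaluate \eqref{pretrace} at the points $L^{-1}y$ and $M^{-1}y$. The result is
\begin{equation}\label{pointwise}
c\int_{\mathcal X}f(\tau_\pi)\lambda_\pi(\ell)\overline{\lambda_\pi(m)}\,\frac{|W_{\tau_\pi}(y)|^2}{\cG_1(\tau_\pi)}\,d\omega(\pi)=I_0(y)+I_1(y),
\end{equation}
where
\begin{equation}\label{Idef}
I_a(y)=\delta(LM)^{\frac12}\int_{[U]}\int_{[U]}\sum_{\gamma\in\Gamma_a}\eta\big(y^{-1}Lu^{-1}\gamma u'M^{-1}y\big)\overline{\psi_L(u)}\psi_M(u')\,du\,du'.
\end{equation}
Here $\Gamma_0$ is the set of upper triangular matrices in $\Gamma$, and $\Gamma_1$ is its complement. Both sets are stable under $U(\Z)$ on either side.

Let $s$ be an odd positive integer, and define a positive measure on $\mathcal X$ by
\[
d\nu(\pi)=Q_s(\tau_\pi)\,d\omega(\pi).
\]
Integrate \eqref{pointwise} against $D(y)^sd^*y$, apply \eqref{stade}, and divide by the constant on the left. This gives the trace formula
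\begin{equation}\label{trace}
\mathcal C+\mathcal E=\mathcal M+\mathcal K.
\end{equation}
The terms $\mathcal C$ and $\mathcal E$ are the cuspidal and Eisenstein parts of
$\int_{\mathcal X}f(\tau_\pi)\lambda_\pi(\ell)\overline{\lambda_\pi(m)}\,d\nu(\pi)$, and
\[
\mathcal M=c\int I_0(y)D(y)^sd^*y,\qquad\mathcal K=c\int I_1(y)D(y)^sd^*y.
\]
Propositions \ref{diag} and \ref{kloos} show directly that these last two integrals converge absolutely for large $s$. The interchange of integrals on the spectral side is then justified in Proposition \ref{weyl}.

\subsection{\bf Main term $\mathcal M$ in the trace formula}
\begin{prop}\label{diag}
For admissible $f$ we have $\mathcal M=c\,\delta_{\ell,m}\int_\fa f\,Q_s\,d\mu$.
\end{prop}

\begin{proof}
The set $\Gamma_0$ is the union of the cosets $vU(\Z)$, where $v$ runs over the diagonal sign matrices. For each $v$, unfold the $u'$-integral in \eqref{Idef} to $U$, and replace $u'$ by $(vuv)u'$. As $v$ lies in $K$ and commutes with diagonal matrices, the coset contributes
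\[
\delta(LM)^{\frac12}\int_{[U]}\overline{\psi_L(u)}\psi_M(vuv)\,du\cdot\int_U\eta\big(y^{-1}Lu'M^{-1}y\big)\psi_M(u')\,du'.
\]
The first integral is $1$ if $\ell=m$ and $v=\pm1$, and is $0$ otherwise. Conjugating $u'$ by $L$, we obtain
\[
I_0(y)=2\delta_{\ell,m}F_y(y),\qquad\text{where}\quad F_y(y')=\int_U\eta(y^{-1}uy')\psi(u)\,du.
\]
The function $F_y$ is smooth and compactly supported. By \eqref{selberg},
\[
F_y^\#(\tau)=\int_{G/K}\eta(y^{-1}g)W_\tau(g)\,dg=f(\tau)W_\tau(y).
\]
So \eqref{inversion} gives $F_y(y)=c\int_\fa f(\tau)|W_\tau(y)|^2\cG_0(\tau)^{-1}d\tau$. Now integrate against $D(y)^sd^*y$ and use \eqref{stade}. The double integral converges absolutely, because $\cG_s/\cG_0$ grows polynomially.
\end{proof}

\section{\bf Bounding the geometric side}\label{sec:geom}

\subsection{\bf The off-diagonal term $\mathcal K$}
\begin{prop}\label{kloos}
There is an $s_0(n)$ such that, for $s\ge s_0(n)$, admissible $f$, and $\ell,m\le T^{3/4}$,
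\[
\mathcal K\ll\int|I_1(y)|\,D(y)^s\,d^*y\ll T^{Ns}.
\]
\end{prop}

\begin{proof}
Write $y=(Tz_1,\ldots,Tz_{n-1})$ and $\|z\|=\prod_k(z_k+z_k^{-1})$. Let
\[
g=y^{-1}Lu^{-1}\gamma u'M^{-1}y
\]
be the argument of $\eta$ in \eqref{Idef}. Only the $\gamma$ with $g\in\Omega$ contribute.

\smallskip\noindent
\underline{\bf Step 1: Support.} We claim that $I_1(y)=0$ unless $\min_kz_k\ll T^{-1/4}$.

Let $\gamma\in\Gamma_1$. Among the non-zero entries $\gamma_{pq}$ choose one with $p-q$ maximal, so that $p>q$. Multiplication by $u^{-1}$ and $u'$ does not change this entry. It is a non-zero integer, so
\[
|g_{pq}|=|\gamma_{pq}|\,\frac{L_{pp}}{M_{qq}}\,\frac{y_{qq}}{y_{pp}}
\ \ge\ \ell^{-\frac{n-1}n}m^{-\frac1n}\,\frac{y_{qq}}{y_{pp}}\ \ge\ T^{-\frac34}\,\frac{y_{qq}}{y_{pp}} .
\]
The ratio $y_{qq}/y_{pp}$ is a non-empty product of coordinates $y_k$. If $g\in\Omega$, one of these must be $\mathcal O(T^{3/4})$. This proves the claim.

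\smallskip\noindent
\underline{\bf Step 2: Integration by parts.} For $F\in C_c^\infty(G)$, let $I_1(y;F)$ denote \eqref{Idef} with $F$ in place of $\eta$. Fix $k$, and let $E$ be the elementary matrix in position $(n-k,n-k+1)$. For $x\in\R$ the matrix $u_x=M^{-1}y\exp(xE)y^{-1}M$ lies in $U$, and $\psi_M(u_x)=e^{2\pi ixy_k}$. Substituting $u'u_x$ for $u'$ gives
\[
I_1\big(y;\eta(\,\cdot\,\exp xE)\big)=e^{-2\pi ixy_k}I_1(y).
\]
Differentiating $b$ times at $x=0$, we find
\begin{equation}\label{parts}
I_1(y)=(-2\pi iy_k)^{-b}\,I_1(y;E^b\eta).
\end{equation}

\smallskip\noindent
\underline{\bf Step 3: The trivial bound.} Take $u$ and $u'$ in a bounded fundamental domain for $[U]$. If $g\in\Omega$, then the entries of $\gamma=uL^{-1}(ygy^{-1})Mu'^{-1}$ are $\mathcal O(\ell mT^{n-1}\|z\|)$. Hence at most $\mathcal O\big((T^{n+1}\|z\|)^{n^2}\big)$ integer matrices $\gamma$ contribute. The factors $\delta(LM)^{1/2}$ and $\delta(y)^{-1}$ are also bounded by fixed powers of $T\|z\|$.

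Estimate the right side of \eqref{parts} by this count and \eqref{etabound}. Choose $k$ so that $z_k$ is largest, and use $b=0$ if $z_k\le1$. We obtain
\begin{equation}\label{trivial}
\delta(y)^{-1}I_1(y)\ll_b(T\|z\|)^{C}\,\big(1+\max_kz_k\big)^{-b}\qquad(b=0,1,2,\ldots),
\end{equation}
where $C\ge1$ depends only on $n$.

\smallskip\noindent
\underline{\bf Step 4: The integral over $y$.} We have $D(y)^s=T^{Ns}\prod_kz_k^{(n-k)s}$. Let $s>C$, and take $b$ large in terms of $s$. Then \eqref{trivial} gives
\[
|I_1(y)|\,D(y)^s\,d^*y\ \ll\ T^{Ns+C}\prod_k\min\big(z_k^{s-C},z_k^{-1}\big)\frac{dz_k}{z_k}.
\]
By Step 1 we need only integrate over the set where some $z_k\ll T^{-1/4}$. The integral is therefore $\mathcal O(T^{Ns+C-(s-C)/4})$, and $s_0(n)=5C$ will do.
\end{proof}

\subsection{\bf A weighted Weyl bound}
\begin{prop}\label{weyl}
Let $s\ge s_0(n)$ be odd. Then
\begin{equation}\label{count}
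\nu\{\pi\in\mathcal X:|\tau_\pi|\le T\}\ll T^{Ns+n-1}\qquad(T\ge1).
\end{equation}
Moreover, \eqref{trace} holds, with absolute convergence, for all admissible $f$ and all $\ell,m\le T^{3/4}$.
\end{prop}

\begin{proof}
Take $\ell=m=1$ and $f(\tau)=\theta(\epsilon_0\tau/T)^2$, with $\epsilon_0>0$ small and fixed. This $f$ is admissible and non-negative on $\mathcal U$, and $f(\tau_\pi)\gg1$ when $|\tau_\pi|\le T$. The integrand in \eqref{pointwise} is non-negative, so \eqref{trace} holds for this $f$ by Tonelli's theorem. Propositions \ref{diag} and \ref{kloos} bound its right side by $\mathcal O(T^{Ns+n-1})$. This proves \eqref{count}.

Summing over dyadic ranges, we deduce that for large $B$,
\begin{equation}\label{count2}
\int_{\mathcal X}(1+|\tau_\pi|/T)^{-B}\,d\nu(\pi)\ll T^{Ns+n-1}.
\end{equation}
Together with \eqref{LRS} and \eqref{stade}, this allows us to apply Fubini's theorem for any admissible $f$.
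\end{proof}

\section{\bf The test function $h_{T,R}$}\label{sec:test}

From now on $n=4$, so $N=6$. Fix an odd $s\ge\max(s_0(2),s_0(3),s_0(4))$, and let $R\ge s+3$ and $\kappa=8R+6-6s$. Put $\mathcal D=\mathcal T$ if $3\mid R$, and $\mathcal D=\fa$ otherwise. By the hypothesis of Theorem \ref{main}, the parameter of every cusp form of rank $4$ lies in $\mathcal D$.

\subsection{\bf Approximation by an admissible function}
Define $H(\tau)=T^{-\kappa}h_{T,R}(i\tau)/Q_s(\tau)$. Explicitly,
\begin{equation}\label{H}
H(\tau)=T^{-\kappa}\,e^{-\frac{\tau_1^2+\cdots+\tau_4^2}{T^2}}\prod_{j<k}q_s(\tau_j-\tau_k)\prod_{k=2}^4\big(1+4(\tau_1+\tau_k)^2\big)^{\frac R3},
\end{equation}
where
\[
q_s(t)=\frac{\Gamma\big(\frac{2+R+it}4\big)^2\,\Gamma\big(\frac{2+R-it}4\big)^2}{\Gamma\big(\frac{s+it}2\big)\,\Gamma\big(\frac{s-it}2\big)} .
\]

\begin{lem}\label{smooth}
The function $f(\tau)=\int_\fa H(\sigma)\theta(\tau-\sigma)\,d\sigma$ is admissible. For $\tau\in\mathcal D$ and every $B>0$,
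\[
H(\tau)\ll_B(1+|\tau|/T)^{-B},\qquad f(\tau)-H(\tau)\ll_BT^{-4}(1+|\tau|/T)^{-B}.
\]
\end{lem}

\begin{proof}
The function $q_s$ is holomorphic for $|\im t|\le2$. Stirling's formula gives $q_s(t)\ll|t|^{R+1-s}$ for large $t$ in the sectors $|\arg(\pm t)|\le\pi/4$. By Cauchy's estimates,
\[
q_s^{(b)}(t)\ll_b(1+|t|)^{R+1-s-b}\qquad(|\im t|\le1).
\]
The function $(1+4t^2)^{R/3}$ satisfies the same bound with $2R/3$ in place of $R+1-s$. This holds on $\R$, and on any horizontal strip if $3\mid R$.

The nine factors that follow the Gaussian in \eqref{H} thus have degrees at least $4$, and their degrees add up to $6(R+1-s)+2R=\kappa$. Since $1+|\tau|\le T(1+|\tau|/T)$, Leibniz's rule gives
\begin{equation}\label{Hder}
\partial^\beta H(\tau)\ll_BT^{-|\beta|}(1+|\tau|/T)^{-B}\qquad(\tau\in\mathcal D,\ |\beta|\le4).
\end{equation}

The function $f$ is symmetric, and its Fourier transform is a constant multiple of $\widehat H\,\widehat\theta$. The bound required for admissibility follows from \eqref{Hder} on $\fa$, the rapid decay of $\theta$ on $\mathcal T$, and the inequality
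\begin{equation}\label{peetre}
1+|\tau|/T\le(1+|\sigma|/T)(1+|\tau-\sigma|).
\end{equation}

For $\tau\in\mathcal D$ we have $f(\tau)=\int_\fa H(\tau-\sigma)\theta(\sigma)\,d\sigma$, after a shift of contour if $\tau$ is not real. Expand $H(\tau-\sigma)$ to third order in $\sigma$. By the moment conditions on $\theta$, the Taylor polynomial contributes exactly $H(\tau)$. By \eqref{Hder} and \eqref{peetre}, the remainder contributes
\[
\ll T^{-4}(1+|\tau|/T)^{-B}\int_\fa(1+|\sigma|)^{B+4}|\theta(\sigma)|\,d\sigma.\qedhere
\]
\end{proof}

We use this $f$ in the rest of the paper.

\subsection{\bf The cuspidal term}
\begin{prop}\label{cusp}
For all $\ell,m\ge1$, the sum $S$ in Theorem \ref{main} satisfies
\[
S\ll(\ell m)^{\frac12}T^{9+8R},\qquad S-T^\kappa\mathcal C\ll(\ell m)^{\frac12}T^{5+8R}.
\]
\end{prop}

\begin{proof}
By the definitions of $H$ and $\nu$, the sum $S$ is the cuspidal part of
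$T^\kappa\int H(\tau_\pi)\lambda_\pi(\ell)\overline{\lambda_\pi(m)}\,d\nu(\pi)$.
Apply Lemma \ref{smooth}, \eqref{LRS} and \eqref{count2}, noting that $\kappa+6s+3=9+8R$.
\end{proof}

\subsection{\bf Asymptotics of the main term}
\begin{prop}\label{mainterm}
There are $\mathfrak c_1,\mathfrak c_3>0$, depending only on $R$, such that
\[
T^\kappa\mathcal M=\delta_{\ell,m}\big(\mathfrak c_1T^{9+8R}+\mathfrak c_3T^{7+8R}\big)+\mathcal O\big(T^{5+8R}\big).
\]
\end{prop}

\begin{proof}
By Lemma \ref{smooth} we may replace $f$ by $H$ in Proposition \ref{diag}. This changes $T^\kappa\mathcal M$ by $\mathcal O(T^{\kappa-4+6s+3})=\mathcal O(T^{5+8R})$. It remains to evaluate
\begin{equation}\label{mainint}
T^\kappa\int_\fa H\,Q_s\,d\mu=\int_\fa e^{-|\tau|^2/T^2}\prod_{j<k}q_0(\tau_j-\tau_k)\prod_{k=2}^4\big(1+4(\tau_1+\tau_k)^2\big)^{\frac R3}\,d\tau.
\end{equation}
For fixed real $a$ and large real $u$, Stirling's expansion reads
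\[
|\Gamma(a+iu)|^2=2\pi|u|^{2a-1}e^{-\pi|u|}\Big(1+\frac{a(a-\frac12)(a-1)}{3u^2}+\mathcal O(u^{-4})\Big).
\]
Consequently, for all real $t$ and some $C_R>0$,
\begin{align*}
q_0(t)&=C_R\Big(|t|^{R+1}+\tfrac{R(R^2-4)}6\,|t|^{R-1}\Big)+\mathcal O\big((1+|t|)^{R-3}\big),\\
(1+4t^2)^{\frac R3}&=|2t|^{\frac{2R}3}+\tfrac R3\,|2t|^{\frac{2R}3-2}+\mathcal O\big((1+|t|)^{\frac{2R}3-4}\big).
\end{align*}
The product of the nine factors in \eqref{mainint} is therefore $P_0(\tau)+P_1(\tau)+\mathcal O((1+|\tau|)^{8R+2})$. Here $P_0$ and $P_1$ are continuous, positive almost everywhere, and homogeneous of degrees $8R+6$ and $8R+4$. Since $\dim\fa=3$, the substitution $\tau\mapsto T\tau$ finishes the proof.
\end{proof}

\section{\bf Bounding the contribution from the continuous spectrum}

\begin{prop}\label{eis}
For admissible $f$ and all $\ell,m\ge1$, we have $\mathcal E\ll(\ell m)^{\frac25+\eps}\,T^{6s+\eps}$.
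\end{prop}

\begin{proof}
By \eqref{LRS} and a dyadic decomposition, it is enough to show that the Eisenstein series with $|\tau_\pi|\le T$ have $\nu$-measure $\mathcal O(T^{6s+\eps})$.

Fix a partition $4=n_1+\cdots+n_r$ with $r>1$. Put $N_k=n_k(n_k-1)/2$ and $N'=\sum N_k$, so that $N'\le3$. We have $|\tau_\pi|^2=\sum|\tau_{\phi_k}|^2+\sum n_kt_k^2$, so every $|\tau_{\phi_k}|$ and $|t_k|$ is at most $T$. In \eqref{Qs}, estimate trivially the $6-N'$ pairs of indices that lie in different blocks. With the lower bound of Lemma \ref{lower} for the $L$-functions on the line $\re w=1$, this gives
\[
\frac{Q_s(\tau_\pi)}{\mathcal L(\pi)}\ll T^{(s-1)(6-N')+\eps}\prod_k\frac{Q_s(\tau_{\phi_k})}{L(1,\Ad\,\phi_k)} .
\]
On the right, $Q_s$ is taken in rank $n_k$, and equals $1$ if $n_k=1$.

By \eqref{count} in rank $n_k$, the sum of the $k$-th factor over $\phi_k$ is $\mathcal O(T^{N_ks+n_k-1})$. The integral over $t$ contributes $\mathcal O(T^{r-1})$. Apart from $\eps$, the total exponent of $T$ is
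\[
(s-1)(6-N')+N's+(4-r)+(r-1)=6s-3+N'\le6s.\qedhere
\]
\end{proof}

\appendix
\section{\bf Lower bounds for $L$-functions}

The following bound is known, and \cite{GSW1} quotes it from the literature. It also follows, with an ineffective constant, from the first paragraph below and Thorner's theorem \cite[Theorem 1.1]{Th}. For the reader's convenience we recall the classical deduction from zero-free regions.

\begin{lem}\label{lower}
Let $\phi,\phi'$ be even Hecke--Maass cusp forms whose ranks add up to at most $4$, with rank one allowed. If $T\ge3$ and $|\tau_\phi|,|\tau_{\phi'}|,|t|\le2T$, then
$|L(1+it,\phi\times\widetilde\phi')|\gg_\eps T^{-\eps}$.
\end{lem}

\begin{proof}
Forms of level one on $\GL(2)$ are not dihedral, and distinct ones are not twists of each other. So for ranks $(2,2)$ our $L$-function is $\zeta(w)L(w,\Ad\,\phi)$ with $\Ad\,\phi$ cuspidal on $\GL(3)$ if $\phi=\phi'$ \cite{GJ}. It is the $L$-function of a cusp form on $\GL(4)$ if $\phi\ne\phi'$ \cite{Ra}. Since $|\zeta(1+it)|\gg1/\log T$, in all cases it suffices to treat $L(w)=L(w,\Pi)$, where $\Pi$ is an everywhere unramified cuspidal representation of rank $2$, $3$ or $4$ with parameters $\mathcal O(T)$.

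The function $L(w)$ has no zero with $\re w\ge1-c/\log T$ and $|\im w|\le3T$. Apart from a possible real zero, this is \cite[Theorem 5.42]{IK}. The real zero is excluded by \cite{HR} in rank $2$, by \cite{Ba} in rank $3$, and by \cite[Theorem A]{RW} for the forms of rank $4$ that occur here.

For $w=\sigma+it$ with $1\le\sigma\le2$, the Hadamard factorization \cite[Theorem 5.6]{IK} gives
\begin{equation}\label{hadamard}
\re\frac{L'}{L}(w)=\sum_\rho\re\frac1{w-\rho}+\mathcal O(\log T),
\end{equation}
and the terms of the sum are non-negative. Put $\sigma_0=1+1/\log T$. Applying $2|a|\le1+|a|^2$ to the Dirichlet coefficients, we find for $\sigma\ge\sigma_0$ that
\[
2\Big|\frac{L'}L(w)\Big|\le-\frac{\zeta'}\zeta(\sigma_0)-\frac{L'}{L}(\sigma_0,\Pi\times\widetilde\Pi)\ll\log T.
\]
The last step uses the Hadamard factorization of $L(w,\Pi\times\widetilde\Pi)$, whose zeros contribute with a favorable sign.

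For $1\le\sigma\le\sigma_0$, the zero-free region gives $|\sigma_0+it-\rho|\ll|w-\rho|$. Each term in \eqref{hadamard} is then at most a constant times its value at $\sigma_0+it$. Thus $\re L'/L(w)\ll\log T$ for all $1\le\sigma\le2$, and integration in $\sigma$ gives
\[
|L(1+it)|\ge T^{-\mathcal O(\eps)}\,|L(1+\eps+it)|.
\]
Finally, the same inequality for the coefficients of $\log L$ gives
\[
|L(1+\eps+it)|^{-2}\le\zeta(1+\eps)\,L(1+\eps,\Pi\times\widetilde\Pi),
\]
and $L(1+\eps,\Pi\times\widetilde\Pi)\ll_\eps T^\eps$ by \cite[Theorem 2]{Li}.
\end{proof}

\end{document}
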